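\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{la}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{notat}[thm]{Notation}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\renewcommand{\phi}{\varphi}

\title[Bounded Functions as a Basic Subgroup]{Bounded Functions as a
  Basic Subgroup,\\ a Short Proof of a Theorem of Blass and Shelah}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Blass and Shelah proved that a non-free, $\aleph_1$-separable abelian
group can have a basic subgroup that meets every non-free subgroup
nontrivially.  We give a short, self-contained proof.  Our group
consists of integer-valued functions on $\omega_1$, and its basic
subgroup consists of those that are bounded.
\end{abstract}

\maketitle

\section{Introduction}

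Throughout, ``group'' means ``abelian group,'' and two subgroups are
called \emph{disjoint} if they have only $0$ in common.  A \emph{basic}
subgroup of $G$ is a pure subgroup $B$ that is a direct sum of cyclic
groups and has a divisible quotient $G/B$.  A group is
\emph{$\aleph_1$-free} if its countable subgroups are free, and
\emph{$\aleph_1$-separable} if each countable subset lies in a
countable free direct summand.

The subject begins with a result of Benabdallah and Irwin \cite{p-gp}.

\begin{thm}\label{pgp}
Let $B$ be basic in a $p$-group $G$ without non-zero elements of
infinite height.  If the subgroups disjoint from $B$ are all direct
sums of cyclic groups, then so is $G$.
\end{thm}

In response to Irwin's question about a torsion-free version, Blass and
Irwin \cite{tf} obtained the following.

\begin{thm}\label{tfree}
A torsion-free group with a basic subgroup of infinite rank is free,
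provided that each subgroup disjoint from at least one basic subgroup
is free.
\end{thm}

A rank-2 group of Fuchs and Loonstra \cite{fl} shows that finite rank
must be excluded here.  Blass and Shelah \cite{bs} showed that it is
also not enough to test a single basic subgroup, as one does in
Theorem~\ref{pgp}.  Theirs is the theorem that we reprove.

\begin{thm}\label{main}
There are a non-free, $\aleph_1$-separable, torsion-free group $G$ of
cardinality $\aleph_1$ and a basic subgroup $B\subseteq G$ of rank
$\aleph_1$ with the property that any subgroup of $G$ disjoint from $B$
is free.
\end{thm}

As in \cite{bs}, the invariant $\Gamma(G)$ of \cite[Section~IV.1]{em}
can be given any non-zero value in $\mathcal P(\omega_1)/NS$.

The only earlier proof known to us is that of \cite{bs}.  It presents
$G$ by generators and relations derived from the Fuchs--Loonstra group,
and its longest part is a rewriting argument that establishes
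$\aleph_1$-freeness.  We keep its central idea, which is to make the
quotients of a filtration, at stationarily many places, equal to a
non-free group of rank 2 whose rank-1 subgroups are cyclic.  But we
realize that group by the tails of integer sequences, so that $G$ can be
defined directly as a subgroup of $\Z^{\omega_1}$.  No relations are
then needed, $\aleph_1$-freeness is inherited from the product, and the
projections required for separability are truncations of functions.
The rank-2 group is constructed in a few lines rather than quoted.  One
closure argument takes the place of both Fodor's theorem and the
freeness criterion based on $\Gamma$.  Apart from elementary algebra and
Hensel's lemma, the only result we quote is Pontryagin's criterion,
which \cite{bs} also uses.

Section~\ref{constr} defines $G$ and $B$, and Section~\ref{proofs}
checks their properties.

\section{Construction}\label{constr}

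Building non-free $\aleph_1$-separable groups along ladders, and placing
them in a product, are old devices.  They go back to Griffith
\cite{gr}, who was following Hill; for later ladder constructions with
prescribed quotients, see \cite[Section~VIII.1]{em} and \cite{es}.  Our
rank-2 group is also of a classical kind, being the pure closure of two
elements in the $\Z$-adic completion of $\Z$.  To choose these elements
we use a polynomial that has roots modulo every integer but no rational
root, another well-known object \cite{bb}.  Nothing from these sources
is assumed below.

The polynomial is
\[
P(t)=(t^2+1)(t^2-17)(t^2+17).
\]
It has a root in the $p$-adic integers for every prime $p$.  For $p=2$,
this holds because $17\equiv1\pmod8$.  For odd $p$, it follows from
Hensel's lemma, because one of $-1$, $17$, $-17$ is a non-zero square
modulo $p$.  (If $p=17$, then $-1\equiv4^2$; otherwise, use that a
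product of two non-residues is a residue.)

\begin{notat}\label{seq}
Choose such a root for each $p$.  By the Chinese remainder theorem,
choose integers $c_n$, $n\in\omega$, with $c_n$ congruent to the chosen
root modulo $p^n$ for all primes $p\leq n$.  Thus, modulo any positive
integer $m$, the sequence $c_n$ is eventually constant and $P(c_n)$ is
eventually $0$.  Since $P(c_n)\neq0$, it follows that $|c_n|\to\infty$.
Put
\[
E=\{(r,s)\in\Q^2: r+sc_n\in\Z\text{ for all sufficiently large }n\}.
\]
\end{notat}

\begin{la}\label{E}
\leavevmode
\begin{enumerate}
\item[(a)] The map $(r,s)\mapsto s$ sends $E$ onto $\Q$, with kernel
  $\Z\times\{0\}$.  In particular, $E$ is not free.
\item[(b)] Every subgroup of $E$ disjoint from $\Z\times\{0\}$ is cyclic.
\end{enumerate}
\end{la}

\begin{proof}
(a) The kernel is clearly as stated.  If $c_n\equiv c\pmod m$ for all
large $n$, then $(-c/m,1/m)\in E$, so the map is onto.  A free group of
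finite rank cannot map onto $\Q$.

(b) A non-zero subgroup $R$ of this sort embeds in $\Q$ by (a), so it
consists of rational multiples of a single pair $(a,b)\in\Z^2$ with
$b\neq0$.  Suppose $\frac km(a,b)\in R$, with $k/m$ in lowest terms.
For large $n$ we have $bc_n\equiv-a$ and $P(c_n)\equiv0$ modulo $m$.
Therefore $m$ divides the non-zero integer $N=b^6P(-a/b)$.  So $R$ lies
in the cyclic group generated by $\frac1N(a,b)$.
\end{proof}

\begin{notat}\label{ladders}
Let $S\subseteq\omega_1$ be any stationary set of limit ordinals.  For
each $\delta\in S$, choose a \emph{ladder}, that is, a sequence
$\delta_0<\delta_1<\cdots$ with supremum $\delta$.  Define
$u_\delta,v_\delta:\omega_1\to\Z$ by
\[
u_\delta(\delta_n)=1,\qquad v_\delta(\delta_n)=c_n,
\]
both functions being $0$ off the ladder.
\end{notat}

\begin{df}\label{GB}
Let $G$ be the group of all functions $g:\omega_1\to\Z$ that agree, at
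all but finitely many points, with a sum
\[
\sum_{\delta\in S}(r_\delta u_\delta+s_\delta v_\delta)
\]
in which the coefficients are rational and only finitely many are
non-zero.  Let $B$ be the subgroup of bounded functions in $G$.
\end{df}

Distinct ladders have finite intersection.  So, for $g$ as in the
definition and any $\delta\in S$,
\begin{equation}\label{tail}
g(\delta_n)=r_\delta+s_\delta c_n\quad\text{for all sufficiently large }n.
\end{equation}
Hence $(r_\delta,s_\delta)\in E$.  Since $|c_n|\to\infty$, this pair is
determined by $g$; we call it the \emph{tail} of $g$ at $\delta$ and
write it as $\tau_\delta(g)$.  Every $(r,s)\in E$ is the tail at
$\delta$ of a member of $G$ that vanishes off the ladder of $\delta$:
take $ru_\delta+sv_\delta$ and replace its finitely many non-integer
values by $0$.  The tails therefore give a surjective homomorphism
\[
\tau:G\to\bigoplus_{\delta\in S}E.
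\]
Its kernel is the free group $F$ of all finitely supported functions
$\omega_1\to\Z$.  In particular, $|G|=\aleph_1$.

\section{Proofs}\label{proofs}

We take the assertions of Theorem~\ref{main} one at a time.

\subsection{$B$ is basic and has rank $\aleph_1$}

By \eqref{tail}, a member of $G$ is bounded exactly when all its
coefficients $s_\delta$ are $0$.  So Lemma~\ref{E}(a) gives
\[
B/F\cong\bigoplus_{\delta\in S}\Z\qquad\text{and}\qquad
G/B\cong\bigoplus_{\delta\in S}\Q.
\]
The first isomorphism shows that $B\cong F\oplus B/F$ is free of rank
$\aleph_1$.  The second shows that $G/B$ is divisible and torsion-free,
so $B$ is pure and basic.

\subsection{$G$ is $\aleph_1$-free}

This holds for every subgroup of $\Z^{\omega_1}$, by a theorem of
Specker \cite{sp} whose proof we recall.  Pontryagin's criterion
\cite[Theorem~19.1]{fu} says that a countable torsion-free group is free
if its subgroups of finite rank are free.  If $A\subseteq\Z^{\omega_1}$
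is non-zero and of finite rank, then evaluation at a suitable point maps
$A$ onto an infinite cyclic group.  Thus $A\cong\Z\oplus A'$, where the
kernel $A'$ has smaller rank, and $A$ is free by induction.

\subsection{$G$ is $\aleph_1$-separable}\label{sep}

For $0<\nu<\omega_1$, let $G_\nu$ consist of those $g\in G$ that vanish
on $[\mu,\omega_1)$ for some $\mu<\nu$, and put $G_0=0$.  Thus
$G_{\nu+1}$ consists of the members of $G$ with support included in
$\nu$.  These subgroups form a continuous increasing chain, whose union
is $G$ because all supports are countable.  A member of $G_{\nu+1}$ has
tail $0$ at each $\delta>\nu$, so $\tau(G_{\nu+1})$ is countable.  As
$F\cap G_{\nu+1}$ is countable too, $G_{\nu+1}$ is countable, and
therefore free.

\emph{Truncate} a function at $\nu$ by changing its values on
$[\nu,\omega_1)$ to $0$.  This leaves $u_\delta$ and $v_\delta$
unchanged if $\delta\leq\nu$, and makes them finitely supported if
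$\delta>\nu$.  So truncation maps $G$ into $G$, and it is a projection
onto $G_{\nu+1}$.  Every countable subset of $G$ lies in one of the
countable free summands $G_{\nu+1}$, as required.

We also see that $G/G_{\nu+1}$ embeds in $G$, and so is $\aleph_1$-free.

\subsection{$G$ is not free}

The next two lemmas serve both this subsection and the following one.

\begin{la}\label{quot}
Let $\delta$ be a countable limit ordinal.  If $\delta\notin S$, then
$G_{\delta+1}=G_\delta$.  If $\delta\in S$, then $\tau_\delta$ maps
$G_{\delta+1}$ onto $E$ with kernel $G_\delta$.
\end{la}

\begin{proof}
Let $g\in G_{\delta+1}$, so that its tails above $\delta$ are $0$.  If
$\delta\notin S$ or $\tau_\delta(g)=0$, then the support of $g$ is
covered by finitely many points below $\delta$ and the ladders of
finitely many ordinals below $\delta$.  Hence $g\in G_\delta$.  For
$\delta\in S$, it is clear that $\tau_\delta$ vanishes on $G_\delta$,
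and surjectivity was noted after \eqref{tail}.
\end{proof}

\begin{la}\label{club}
Suppose a finite set $\phi(g)\subseteq G$ is given for each $g\in G$.
Then the limit ordinals $\delta$ such that $\phi(g)\subseteq G_\delta$
for all $g\in G_\delta$ form a closed unbounded subset of $\omega_1$.
\end{la}

\begin{proof}
The set is closed because the chain is continuous.  Given $\nu_0$,
choose successively $\nu_{k+1}>\nu_k$ so that $G_{\nu_{k+1}}$ includes
$\phi(g)$ for each of the countably many $g\in G_{\nu_k}$.  Then
$\sup_k\nu_k$ is in the set.
\end{proof}

Suppose $G$ had a basis $X$.  Apply Lemma~\ref{club}, letting $\phi(g)$
be the set of basis elements that occur in the expansion of $g$.  Since
$S$ is stationary, there is $\delta\in S$ for which $G_\delta$ is
generated by a subset of $X$.  Then $G/G_\delta$ is free.  But by
Lemma~\ref{quot} it contains a copy of the non-free group $E$, a
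contradiction.

By Lemma~\ref{quot} and Subsection~\ref{sep}, the ordinals $\nu$ for
which $G/G_\nu$ fails to be $\aleph_1$-free are precisely the members of
$S$.  So $\Gamma(G)$ is, by definition, the class of $S$ modulo
non-stationary sets.  Any non-zero class has a representative consisting
of limit ordinals, and can thus be obtained.

\subsection{Every subgroup disjoint from $B$ is free}

Let $H$ be a subgroup of $G$ with $H\cap B=0$, and write
$H_\nu=H\cap G_\nu$.  Define $\phi(h+b)=\{h\}$ for $h\in H$ and
$b\in B$, and let $\phi$ be empty outside $H\oplus B$.
Lemma~\ref{club} provides a closed unbounded set $C$ of limit ordinals
such that, for $\delta\in C$, $h\in H$, and $b\in B$,
\begin{equation}\label{closed}
h+b\in G_\delta\quad\Longrightarrow\quad h\in G_\delta.
\end{equation}

We claim that $H_{\delta+1}/H_\delta$ is free for each $\delta\in C$.
By Lemma~\ref{quot}, this group is $0$ if $\delta\notin S$, and is
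isomorphic to $\tau_\delta(H_{\delta+1})\subseteq E$ if $\delta\in S$.
In the latter case, suppose $h\in H_{\delta+1}$ has
$\tau_\delta(h)=(r,0)$.  Then $r\in\Z$, so $ru_\delta\in B$, and
$h-ru_\delta\in G_\delta$ by Lemma~\ref{quot}.  Now \eqref{closed} gives
$h\in G_\delta$, whence $r=0$.  Thus $\tau_\delta(H_{\delta+1})$ is
disjoint from $\Z\times\{0\}$, and Lemma~\ref{E}(b) proves the claim.

Let $\delta'$ be the next element of $C$ after $\delta$.  The group
$H_{\delta'}/H_{\delta+1}$ is countable and embeds in $G/G_{\delta+1}$,
so it too is free.  Consequently $H_{\delta'}=H_\delta\oplus A_\delta$
for some free group $A_\delta$.  Since $C$ is closed and unbounded and
the chain is continuous,
\[
H=H_{\min C}\oplus\bigoplus_{\delta\in C}A_\delta.
\]
The first summand is a countable subgroup of $G$, hence free.  So $H$ is
free, and Theorem~\ref{main} is proved.\qed

\end{document}
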